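# λ-shaped random matrices, rook numbers, and antidiagonal profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the squared singular values of random matrices shaped by an arbitrary sequence of Young diagrams to have a limiting distribution: the rescaled numbers of boxes on the antidiagonals must converge. No symmetry, boundedness or limit shape is required, and i.i.d. centred entries need only a finite variance. The limit is described by one scalar equation, and it determines the limiting antidiagonal profile. For the dilations of any partition we obtain a closed formula for the moments, the density, and a decomposition into free convolutions. Two partitions of equal length have the same limit exactly when they are rook equivalent.

## 1 Introduction

This paper determines when the spectra of random matrices supported on Young diagrams converge, and what the limits are. Following [CLM], we call a matrix $X$ *λ-shaped* if it has independent random entries in the boxes of the diagram $\lambda$ and zeros elsewhere. The object of study is the spectrum of $XX^*$.

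Rectangles lead to the Marchenko–Pastur law, and triangles to the Dykema–Haagerup law [DH, Ch]. Explicit limits are also known for trapezoids [FW, NG]. With Gaussian entries, the model is connected with characters of the symmetric group [FS] and with percolation [AMW].

A λ-shaped matrix is a special case of a matrix with a variance profile. The general theory of such matrices [Sh, HLN, Zhu] yields a limit when the rescaled diagrams stay in a fixed square and converge. It describes the limit through a system of equations or a sum over trees, and does not say which features of the diagram matter.

Cunden, Ligabò and Monni [CLM] computed the limit for dilations of a staircase. Bisi and Cunden [BC] extended the limit theorem to dilations of any self-conjugate partition, with moments that count *λ-plane trees*. For diagrams with two blocks they found the density and a free convolution formula, and they asked whether such formulae exist for arbitrary partitions.

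Here we treat all sequences of diagrams. In Section 3 we prove that the spectral distributions converge if and only if the *antidiagonal profiles* converge, and we identify the limit (Theorem 3.1). This follows from a non-asymptotic estimate that is uniform over all partitions (Theorem 3.2). The proof uses rook polynomials and a martingale in place of the moment method. In Section 4 we count λ-plane trees in closed form (Theorem 4.2), extend the theorem of [BC] to every partition, and decide which partitions share a limit (Corollary 4.3). In Section 5 we compute the density of every limit (Theorem 5.1) and address the question on free convolutions (Theorem 5.3). Our results concern the global spectrum; we do not study extreme singular values or local statistics.

## 2 Preliminaries and background

We first attach to a partition the data that will govern its spectrum. We then define the model and recall the theorem of [BC].

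We identify a nonempty partition $\lambda$ with its **Young diagram** $\{(i,j):1\le j\le\lambda_i\}$. Its length is $\ell=\ell(\lambda)$ and its conjugate is $\lambda'$. The **dilation** $N\lambda$ is obtained by subdividing each box into $N\times N$ boxes. Put
$$b_i:=\lambda_i+i-1\quad(i\ge1),\qquad d=d(\lambda):=\min_{i\ge 1} b_i .$$
We have $b_{i+1}\le b_i+1$, and $b_i=i-1$ for $i>\ell$. Hence, for $n\ge\ell$, each of $d,\dots,n-1$ occurs among $b_1,\dots,b_n$. So there are integers $a_1\ge\dots\ge a_d\ge0$, independent of $n$, such that as multisets
$$\{b_1,\dots,b_n\}=\{d,\dots,n-1\}\uplus\{d+a_1,\dots,d+a_d\}.\tag{2.1}$$
The **antidiagonal profile** of $\lambda$ is the probability measure
$$\alpha_\lambda:=\frac1d\sum_{i=1}^d \mathrm{Unif}\Big[\frac{a_i}{d},\frac{a_i+1}{d}\Big].$$

The **rook number** $r_k$ counts the sets of $k$ boxes of $\lambda$ lying in distinct rows and distinct columns. Partitions with the same rook numbers are **rook equivalent**. The next lemma restates classical rook theory [FSc, GJW] and explains the name of $\alpha_\lambda$. We write $(y)_k=y(y-1)\cdots(y-k+1)$.

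**Lemma 2.1.**

1. *There are $p,q\ge0$ with $p+q=d$ such that the first $p$ rows and the first $q$ columns cover $\lambda$.*
2. *The antidiagonal $i+j=k+1$ contains $k$ boxes of $\lambda$ if $k\le d$, and $\#\{i:a_i\ge k-d\}$ boxes if $k\ge d$. In particular, $d$ and $(a_i)$ are invariant under conjugation.*
3. *$d(N\lambda)=Nd$ and $\alpha_{N\lambda}=\alpha_\lambda$.*
4. *$\sum_{k=0}^d r_k\,(y)_{d-k}=\prod_{i=1}^d(y+a_i+1)$. Hence two partitions are rook equivalent if and only if they have the same $d$ and $(a_i)$.*

*Proof.* (1) Choose $p$ with $b_{p+1}=d$, and let $q=\lambda_{p+1}$.

(2) The number of boxes is $\#\{i\le k:b_i\ge k\}$, which equals $k$ when $k\le d$. For $k\ge d$, take $n\ge\max(k,\ell)$ and count the elements $\ge k$ on both sides of (2.1), noting that $b_i\ge k$ whenever $i>k$.

(3) Passing to $N\lambda$ replaces each $b_i$ by $Nb_i,\dots,Nb_i+N-1$, and therefore each $a_i$ by $Na_i,\dots,Na_i+N-1$.

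(4) The factorisation theorem of [GJW] states that $\sum_k r_k(x)_{\ell-k}=\prod_{i\le\ell}(x+b_i+1-\ell)$. By (1), $r_k=0$ for $k>d$. Use (2.1), divide by $(x)_{\ell-d}$, and put $y=x-\ell+d$. Setting $y=0$ shows that $r_d>0$, so the rook numbers determine $d$, and then $(a_i)$. ∎

Throughout, $(X_{ij})_{i,j\ge1}$ are independent complex random variables with
$$\mathbb EX_{ij}=0,\qquad \mathbb E|X_{ij}|^2=1,\qquad \omega(K):=\sup_{i,j}\mathbb E\big(|X_{ij}|^2-K\big)_+\xrightarrow[K\to\infty]{}0.\tag{2.2}$$
The last condition is automatic for identically distributed entries. Let $X_\lambda$ be the $\ell\times\lambda_1$ matrix with entries $X_{ij}\mathbf 1_{(i,j)\in\lambda}$. By Lemma 2.1(1) its rank is at most $d$. We denote its $d$ largest singular values by $s_1,\dots,s_d$ and define the **spectral distribution**
$$\mu_\lambda:=\frac1d\sum_{i=1}^d\delta_{s_i^2/d}.$$

For $\lambda=\lambda'$, let $C_k^\lambda$ be the number of plane trees with $k$ edges whose vertices are labelled so that the two labels on each edge form a box of $\lambda$.

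**Theorem 2.2** ([BC]). *Let $\lambda=\lambda'$ and let the entries be i.i.d. The empirical eigenvalue distribution of $X_{N\lambda}X_{N\lambda}^*/(N\ell)$ converges almost surely to the distribution $F^\lambda$ with moments $C_k^\lambda/\ell^{k+1}$.*

Two earlier results point to the numbers $a_i$. For complex Gaussian entries and $d=\ell$, the joint eigenvalue density found in [AMW] (see also [FW]) is a symmetric function of the $a_i$. Also, algebraic equations related to those below describe the zeros of multiple Laguerre polynomials [MMP].

## 3 λ-shaped random matrices and antidiagonal profiles

In this section we state and prove the general limit theorem.

For a measure $\alpha$ on $[0,\infty)$ of mass at most one, set
$$G_\alpha(w):=\int\frac{d\alpha(s)}{w-s},\qquad \Phi_\alpha(w):=w\,e^{G_\alpha(w)},\qquad H_\alpha(t):=\int\frac{t}{t+s}\,d\alpha(s).$$
The map $u\mapsto-\Phi_\alpha(-u)$ is an increasing homeomorphism of $(0,\infty)$. So for $t>0$ there is a unique $u=u_\alpha(t)>0$ with
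$$\log\frac ut=\int\frac{d\alpha(s)}{u+s}.\tag{3.1}$$

**Theorem 3.1.** *For every probability measure $\alpha$ on $[0,\infty)$ there is a unique probability measure $F_\alpha$ on $[0,\infty)$ such that*
$$\int\frac{t}{t+x}\,dF_\alpha(x)=u_\alpha(t)-t\qquad(t>0),\tag{3.2}$$
*and the map $\alpha\mapsto F_\alpha$ is injective. Let $\lambda^{(N)}$ be any partitions with $d_N:=d(\lambda^{(N)})\to\infty$. The following are equivalent:*

1. *$\mu_{\lambda^{(N)}}$ converges weakly, in probability, to a deterministic probability measure;*
2. *$\alpha_{\lambda^{(N)}}$ converges weakly to a probability measure $\alpha$.*

*The limit in (1) is then $F_\alpha$, and the convergence is almost sure if $d_N/\log N\to\infty$. Every probability measure $\alpha$ on $[0,\infty)$ arises in (2).*

Behind this theorem is an estimate that holds for each individual partition. For a compactly supported probability measure $\alpha$, define
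$$\Psi_\alpha(t):=\max_{u>0}\Big\{\int\log(u+s)\,d\alpha(s)-u\log\frac ut+u-t\Big\}.$$

**Theorem 3.2.** *There is a nonincreasing function $\varepsilon$, depending only on $\omega$, with $\varepsilon(T)\to0$ as $T\to\infty$, such that for every partition $\lambda$ and every $t>0$,*
$$\mathbb E\Big|\int\log(t+x)\,d\mu_\lambda(x)-\Psi_{\alpha_\lambda}(t)\Big|\le\varepsilon(dt).$$
*If $\sup\mathbb E|X_{ij}|^4<\infty$, the left-hand side is at most $C(t^{-1/2}+t^{-1})/d$, where $C$ depends only on this supremum.*

Before the proofs, we give some examples.

**Example 3.3.** A $d\times cd$ rectangle with $c\ge1$ has profile $\mathrm{Unif}[c-1,c]$, which gives the Marchenko–Pastur law. The staircases $(d,d-1,\dots,1)$ have limiting profile $\delta_0$, which gives the Dykema–Haagerup law.

Now take $\lambda_i=d+1-i+\lfloor d^3/i^2\rfloor$ for $i\le d$. The profiles converge to the law of $\xi^{-2}$, with $\xi$ uniform on $[0,1]$. These diagrams have $d$ rows and of order $d^3$ boxes. They are not balanced, and the first moment of $\mathbb E\mu_\lambda$ diverges, yet the spectral distributions converge.

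We use two lemmas. The first starts from the Godsil–Gutman identity [GG] between expected determinants and matchings. Comparing a random determinant with its expectation is the theme of [FRZ, CV]; what we need is a comparison that is uniform in the shape and uses only (2.2).

**Lemma 3.4.** *Let $T=dt$, and let $\Pi$ be a Poisson variable of mean $T$. Then*
$$P(T):=\mathbb E\prod_{i=1}^d(T+s_i^2)=\mathbb E\prod_{i=1}^d(\Pi+a_i+1),\qquad \Big|\frac1d\log P(T)-\log d-\Psi_{\alpha_\lambda}(t)\Big|\le\frac1T .$$

*Proof.* By the Cauchy–Binet formula, the $k$th elementary symmetric function of the $s_i^2$ is the sum of the squared moduli of the $k\times k$ minors of $X_\lambda$. On expanding the minors, all cross terms have mean zero, so this sum has mean $r_k$. Thus $P(T)=\sum_k r_kT^{d-k}$. Since $\mathbb E(\Pi)_j=T^j$, the identity follows from Lemma 2.1(4).

For $\theta\in[0,1]$ put $f_\theta(v)=\sum_i\log(v+a_i+\theta)$. Also put
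$$I(v)=v\log(v/T)-v+T,\qquad V(f)=\max_{v>0}\big(f(v)-I(v)\big).$$
The substitution $v=du$ gives $d(\log d+\Psi_{\alpha_\lambda}(t))=V(\int_0^1f_\theta\,d\theta)$, which lies between $V(f_0)$ and $V(f_1)$. The maximiser for $f_1$ satisfies $v\ge T$, so $V(f_1)\le V(f_0)+d/T$. It remains to show that $V(f_0)\le\log P(T)\le V(f_1)$.

Let $v$ be the maximiser for $f_1$, so that $f_1'(v)=\log(v/T)$. By concavity,
$$P(T)=\mathbb Ee^{f_1(\Pi)}\le e^{f_1(v)}\,\mathbb E(v/T)^{\Pi-v}=e^{f_1(v)-I(v)}.$$

For the lower bound, let $\Pi'$ be Poisson with any mean $v>0$. Its relative entropy with respect to $\Pi$ is $I(v)$, so Jensen's inequality gives $\log P(T)\ge\mathbb Ef_1(\Pi')-I(v)$. For $a\ge0$,
$$\mathbb E\frac{v+a}{\Pi'+a+1}=\mathbb E\Big[\frac{\Pi'}{\Pi'+a}\mathbf 1_{\Pi'\ge1}+\frac a{\Pi'+a+1}\Big]\le1 .$$
By Jensen's inequality again, $\mathbb E\log(\Pi'+a+1)\ge\log(v+a)$. Hence $\mathbb Ef_1(\Pi')\ge f_0(v)$. ∎

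**Lemma 3.5.** *Let $g$ be a vector of independent variables satisfying (2.2). Let $\eta>0$, and let $B$ be a deterministic Hermitian matrix with $0\le B\le(\eta/T)I$ and $\eta+\operatorname{Tr}B=1$. Then $R:=\eta+g^*Bg$ satisfies, for every $K>0$,*
$$\mathbb E|\log R|\le4\omega(K)+\frac{2(\sqrt K+\sqrt2)}{\sqrt T}+\frac{C_0}T,$$
*where $C_0$ depends only on $\omega$. If the fourth moments are bounded, then $\mathbb E(R-1)^2$ and $\mathbb E(R-1-\log R)$ are at most $C/T$.*

*Proof.* Note that $\sum_{i,j}|B_{ij}|^2\le\|B\|\operatorname{Tr}B\le\eta/T$. Write $R=R'+R''$, where
$$R''=\sum_jB_{jj}(|g_j|^2-K)_+\ge0,\qquad \mathbb ER''\le\omega(K).$$
The diagonal part of $R'$ has variance at most $K\sum_jB_{jj}^2$. Its off-diagonal part has mean zero and variance at most $2\sum_{i\ne j}|B_{ij}|^2$. Hence
$$\|R'-\mathbb ER'\|_2\le(\sqrt K+\sqrt2)\sqrt{\eta/T}.$$
Since $\mathbb ER=1$ and $\eta\le1$, we get $\mathbb E|R-1|\le2\omega(K)+(\sqrt K+\sqrt2)/\sqrt T$.

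Now make the same decomposition at a level $K_0$ with $\omega(K_0)\le1/4$. Then $\mathbb ER'\ge3/4$, and Chebyshev's inequality gives
$$\mathbb P(R<1/2)\le\mathbb P(R'<1/2)\le C_0\eta/T .$$
On $\{R<1/2\}$ we have $|\log R|\le\log(1/\eta)$, so this event contributes at most $C_0/T$ to $\mathbb E|\log R|$. On its complement, $|\log R|\le2|R-1|$. This proves the first claim.

With bounded fourth moments, the variance computation applies without truncation and gives $\mathbb E(R-1)^2\le C/T$. Finally, $R-1-\log R$ is at most $(R-1)^2$ on $\{R\ge1/2\}$, and at most $\log(1/\eta)$ elsewhere. ∎

*Proof of Theorem 3.2.* Put $T=dt$, $X=X_\lambda$ and $Z=\det(I+XX^*/T)$. By Lemma 3.4, it suffices to bound $\frac1d\mathbb E|\log(Z/\mathbb EZ)|$.

Take $p,q$ from Lemma 2.1(1) and split $\lambda$ into $d$ *lines*. Lines $1,\dots,q$ are the first $q$ columns with their top $p$ boxes removed. Lines $q+1,\dots,d$ are the first $p$ rows. Let $\mathcal F_k$ be generated by the entries in the first $k$ lines, and put $Z_k=\mathbb E[Z\mid\mathcal F_k]$. Thus $Z_0=\mathbb EZ$ and $Z_d=Z$.

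Let $k\le q$. Write column $k$ of $X$ as $g+h$, where $g$ is supported on line $k$ and $h$ on the first $p$ rows. Let $Y$ be $X$ with this column set to zero. The rank-one determinant formula gives
$$Z=c+(g+h)^*A(g+h),\qquad c=\det(I+YY^*/T),\quad A=c\,(T+YY^*)^{-1}.$$
Here $c\ge1$ is integrable and $0\le A\le(c/T)I$. The vector $h$ is centred and independent of $(Y,\mathcal F_k)$, so the cross terms vanish under conditioning. Also, $g$ is independent of $(Y,h,\mathcal F_{k-1})$. Therefore
$$Z_k=c'+g^*A'g,\qquad c'=\mathbb E[c+h^*Ah\mid\mathcal F_{k-1}],\quad A'=\mathbb E[A\mid\mathcal F_{k-1}],$$
and $0\le A'\le(c'/T)I$. For $k>q$ the same argument applies to $X^*$, with $h=0$.

Restrict $g$ and $A'$ to the coordinates of line $k$. Then $Z_{k-1}=c'+\operatorname{Tr}A'$. So, conditionally on $\mathcal F_{k-1}$, the ratio $R_k=Z_k/Z_{k-1}$ has the form in Lemma 3.5. Since $\log(Z/\mathbb EZ)=\sum_{k\le d}\log R_k$, the first claim holds with
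$$\varepsilon(T)=\inf_{K>0}\Big\{4\omega(K)+\frac{2(\sqrt K+\sqrt2)}{\sqrt T}\Big\}+\frac{C_0+1}T .$$

With bounded fourth moments, write
$$\sum_k\log R_k=\sum_k(R_k-1)-\sum_k(R_k-1-\log R_k).$$
The first sum is a martingale with variance at most $Cd/T$. The second is nonnegative with mean at most $Cd/T$. Dividing by $d$ gives the second claim. ∎

*Proof of Theorem 3.1.* We work with measures of mass at most one on $[0,\infty)$, under the vague topology. This space is compact and metrisable. Convergence in it is equivalent to convergence of $H_\mu(t)$ for every rational $t>0$. For probability measures with a probability limit, vague and weak convergence coincide.

Put $h_\alpha(t)=u_\alpha(t)-t$. With $u=u_\alpha(t)\ge t$, equation (3.1) gives $h_\alpha(t)=u(1-e^{G_\alpha(-u)})$. Hence
$$0\le h_\alpha\le1,\qquad h_\alpha(0+)=0,\qquad h_\alpha(\infty)=\alpha([0,\infty)).\tag{3.3}$$
By (3.1), $h_\alpha$ determines $G_\alpha$ on $(-\infty,0)$, and so determines $\alpha$. If $\alpha_N\to\alpha$ vaguely, the increasing functions $-\Phi_{\alpha_N}(-u)$ converge pointwise, and so do their inverses. Thus $h_{\alpha_N}\to h_\alpha$ pointwise.

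The maximum defining $\Psi_\alpha(t)$ is attained at $u_\alpha(t)$, so $t\Psi_\alpha'(t)=h_\alpha(t)$. For a compactly supported probability measure $\mu$, the function $y\mapsto\int\log(e^y+x)\,d\mu$ has derivative $H_\mu(e^y)$ and second derivative in $[0,1/4]$. Hence, for $\delta>0$,
$$\Big|H_\mu(t)-\frac1\delta\int\log\frac{te^\delta+x}{t+x}\,d\mu(x)\Big|\le\frac\delta8 .\tag{3.4}$$
Together with Theorem 3.2, this gives
$$\mathbb E\Big|H_{\mu_\lambda}(t)-\frac1\delta\int_0^\delta h_{\alpha_\lambda}(te^y)\,dy\Big|\le\frac\delta8+\frac{2\varepsilon(dt)}\delta .$$

Suppose that $\alpha_{\lambda^{(N)}}\to\alpha$ vaguely. Letting $N\to\infty$ and then $\delta\to0$, we obtain
$$H_{\mu_{\lambda^{(N)}}}(t)\to h_\alpha(t)\quad\text{in }L^1,\ \text{for every }t>0.\tag{3.5}$$
Any vague limit point of $\mathbb E\mu_{\lambda^{(N)}}$ therefore satisfies (3.2). This equation has at most one solution $F_\alpha$, and by (3.3) its mass equals that of $\alpha$. By (3.5), $\mu_{\lambda^{(N)}}\to F_\alpha$ vaguely in probability. This proves that (2) implies (1).

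Conversely, assume (1) with limit $F$. By (3.5), every vague limit point $\alpha$ of the profiles satisfies $h_\alpha=H_F$. So $\alpha$ has mass one and is uniquely determined, which proves (2).

Any integers $a_1\ge\dots\ge a_d\ge0$ are realised by the partition $\lambda_i=a_i+d+1-i$, $i\le d$. Thus every probability measure $\alpha$ is a limit of profiles with $d\to\infty$, and $F_\alpha$ exists for every such $\alpha$. Injectivity holds because $h_\alpha$ determines $\alpha$.

Finally, changing the entries of one line is a rank-one perturbation of $X_\lambda$. By interlacing, it changes $H_{\mu_\lambda}(t)$ by at most $1/d$. McDiarmid's inequality for the $d$ independent lines gives
$$\mathbb P\big(|H_{\mu_\lambda}(t)-\mathbb EH_{\mu_\lambda}(t)|>\delta\big)\le2e^{-2\delta^2d}.$$
The Borel–Cantelli lemma now gives almost sure convergence when $d_N/\log N\to\infty$. ∎

**Remark 3.6.** Theorem 3.2 also settles the other normalisations. Consider $\frac1{d_N}\sum_i\delta_{s_i^2/L_N}$ with $L_N\to\infty$.

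If $L_N/d_N\to0$, all the mass escapes to infinity, by (3.5) and $h_\alpha(0+)=0$.

If $L_N/d_N\to\infty$, where $d_N$ may now be bounded, these measures converge if and only if $\frac1{d_N}\sum_i\delta_{a_i/L_N}$ do, and the limits agree. Indeed, $t\le u_\alpha(t)\le t+1$ implies
$$0\le\Psi_\alpha(t)-\int\log(t+s)\,d\alpha(s)\le 1/t.$$
Apply this and Theorem 3.2 at the point $tL_N/d_N$, and use (3.4) for both measures.

## 4 λ-plane trees and dilations

We now return to the setting of Theorem 2.2, without the assumption $\lambda=\lambda'$.

**Definition 4.1.** A **λ-plane tree** is a rooted plane tree whose vertices at even depth are labelled by rows of $\lambda$, and whose vertices at odd depth are labelled by columns of $\lambda$. The row and the column on each edge must meet in a box of $\lambda$. We let $C_k^\lambda$ be the number of such trees with $k$ edges.

For $\lambda=\lambda'$ this is the notion of [BC]. Put
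$$\varphi_\lambda(w):=d\,\Phi_{\alpha_\lambda}(w/d)=w\prod_{i=1}^d\frac{w-a_i}{w-a_i-1},\qquad M(z):=\sum_{k\ge1}C_k^\lambda z^{-k}.$$

**Theorem 4.2.** *For every partition $\lambda$, we have $\varphi_\lambda(z-d-M(z))=z$. Consequently, for $k\ge1$,*
$$C_k^\lambda=\frac1k\,[t^{k+1}]\prod_{i=1}^d\Big(\frac{1-a_it}{1-(a_i+1)t}\Big)^k .$$

We write $D_c\mu$ for the image of $\mu$ under $x\mapsto cx$.

**Corollary 4.3.** *For every partition $\lambda$, the empirical eigenvalue distribution of $X_{N\lambda}X_{N\lambda}^*/(N\ell)$ converges almost surely to*
$$F^\lambda=\Big(1-\frac d\ell\Big)\delta_0+\frac d\ell\,D_{d/\ell}F_{\alpha_\lambda}.$$
*This law has compact support, moments $C_k^\lambda/\ell^{k+1}$, and mass exactly $1-d/\ell$ at zero. Two partitions of the same length have the same limit if and only if they are rook equivalent.*

**Example 4.4.** For the staircase $(r,\dots,1)$, all the $a_i$ vanish and $C_k^\lambda=\frac1k\binom{(r+1)k}{k+1}$. This is the formula of [GPW].

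The self-conjugate partitions $(5,5,3,2,2)$ and $(5,4,4,3,1)$ both have $d=5$ and $(a_i)=(1,1,0,0,0)$. So $F^\lambda$ does not determine $\lambda$, even among self-conjugate partitions of a given length.

For $\lambda=(5,3,2,1,1)$ we have $d=4$, and the atom has mass $1/5$. The expression $\#\{i:\lambda_i<\ell-i+1\}$, given for the kernel dimension in [BC, Section 5], equals $3$ here and should be replaced by $\ell-d$. The two expressions agree for the two-block shapes solved there.

**Remark 4.5.** A signed count of the same trees gives the free cumulants of the transition measure of $\lambda$ [FS], and is known to satisfy a Lagrange inversion formula [Ra]. Theorem 4.2 is the unsigned counterpart, and we prove it directly. To our recollection, the question whether $F^\lambda$ determines $\lambda$ has been raised in talks on work of Bisi, Cunden, Hartarsky and Wagner; we know of no written account.

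*Proof of Theorem 4.2.* We use formal series in $t=1/z$, with $t$ marking edges. Let $P_i$ count the trees whose root is labelled by row $i$. Let $Q_j$ count the trees with the roles of rows and columns exchanged and root labelled by column $j$. Put
$$A_i=1-t(P_1+\dots+P_i),\qquad B_j=1-t(Q_1+\dots+Q_j).$$
As in [BC], we decompose at the root. A tree is a root with a sequence of subtrees, so $P_i=1/B_{\lambda_i}$ and $Q_j=1/A_{\lambda_j'}$. Equivalently,
$$(A_i-A_{i-1})B_{\lambda_i}=-t,\qquad A_{\lambda_j'}(B_{j-1}-B_j)=t .$$

The boundary of $\lambda$ is a lattice path from $(0,\lambda_1)$ to $(\ell,0)$. Its steps are $(i-1,\lambda_i)\to(i,\lambda_i)$ and $(\lambda'_j,j)\to(\lambda'_j,j-1)$. The last display says that $A_iB_j+t(i+j)$ is constant along this path. At the endpoint it equals $A_\ell+t\ell=1-tM$. With $v=z-M$, we therefore have $A_iB_j=t(v-i-j)$ along the path. In particular,
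$$\frac{A_{i-1}}{A_i}=\frac{v-b_i}{v-b_i-1},\qquad A_\ell=t(v-\ell).$$
Multiplying over $i\le\ell$ gives the case $n=\ell$ of
$$z=(v-n)\prod_{i=1}^n\frac{v-b_i}{v-b_i-1}\qquad(n\ge\ell).\tag{4.1}$$
By (2.1) and telescoping, the right-hand side equals $\varphi_\lambda(v-d)$ for every $n\ge\ell$.

So $z-d-M(z)$ is the compositional inverse of $\varphi_\lambda$ at infinity. Lagrange inversion gives $C_k^\lambda=\frac1k[w^{-1}]\varphi_\lambda(w)^k$, which is the stated formula. ∎

*Proof of Corollary 4.3.* The convergence follows from Theorem 3.1 and Lemma 2.1(3).

The inverse of $\varphi_\lambda$ is meromorphic near infinity. Theorem 4.2 and (3.2) therefore give $H_{F_{\alpha_\lambda}}(t)=1+M(-dt)/d$ for large $t$. Hence the Cauchy transform of $F_{\alpha_\lambda}$ extends analytically to a neighbourhood of infinity. So $F_{\alpha_\lambda}$ has compact support, and its moments are $C_k^\lambda/d^{k+1}$ for $k\ge1$. It has no atom at zero, by (3.3).

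Given $\ell$, the law $F^\lambda$ thus determines $d$ and $F_{\alpha_\lambda}$. By injectivity it determines $(a_i)$. The converse is clear, and Lemma 2.1(4) completes the proof. ∎

## 5 Limiting spectral distributions: densities and free convolutions

We now solve (3.2) for the density. The method is Biane's [Bi], in the polar form used by Zhong [Zho].

Fix a probability measure $\alpha$ on $[0,\infty)$. For $\rho>0$ and $0<\theta<\pi$, set
$$\kappa(\rho,\theta):=\frac\theta{\sin\theta}-\int\frac{\rho\,d\alpha(s)}{|\rho e^{i\theta}-s|^2},\qquad U:=\Big\{\rho>0:\int\frac{\rho\,d\alpha(s)}{(\rho-s)^2}>1\Big\}.$$
The function $\kappa$ is continuous, satisfies $\partial_\theta\kappa>0$, and tends to $\infty$ as $\theta\to\pi$. So $\kappa(\rho,\cdot)$ has a unique zero $\theta(\rho)$ if $\rho\in U$, and is positive if $\rho\notin U$. In the latter case we put $\theta(\rho)=0$.

**Theorem 5.1.** *The map $x(\rho):=\Phi_\alpha(\rho e^{i\theta(\rho)})$ is an increasing homeomorphism of $(0,\infty)$. The law $F_\alpha$ is absolutely continuous, with density given by*
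$$f_\alpha(x(\rho))=\frac{\rho\sin\theta(\rho)}{\pi\,x(\rho)} .$$
*The density is continuous on $(0,\infty)$, positive exactly on $x(U)$, and real analytic there.*

*Proof.* Let $G$ be the Cauchy transform of $F_\alpha$, and put
$$w(z):=z(1-G(z))=z-1-\int\frac{x}{z-x}\,dF_\alpha(x).$$
This function preserves each open half-plane $\mathbb C^\pm$, and $w(-t)=-u_\alpha(t)$. So (3.1) extends analytically to
$$\log(-w(z))+G_\alpha(w(z))=\log(-z),\qquad z\notin[0,\infty).\tag{5.1}$$

For $w=\rho e^{i\theta}\in\mathbb C^+$ we have $\arg w+\operatorname{Im}G_\alpha(w)=\kappa(\rho,\theta)\sin\theta$, and this is less than $\pi$. Put
$$\Omega:=\{\rho e^{i\theta}:\theta(\rho)<\theta<\pi\}.$$
Then $\Phi_\alpha$ maps $\Omega$ into $\mathbb C^+$. By (5.1), $w$ maps $\mathbb C^+$ into $\Omega$, and $\Phi_\alpha\circ w$ is the identity.

The function $\theta(\rho)$ is continuous, because $\kappa$ is continuous and strictly increasing in $\theta$. Hence $\Omega$ is a Jordan domain on the sphere, bounded by $[-\infty,0]$ and the curve $\gamma(\rho)=\rho e^{i\theta(\rho)}$. The map $w\circ\Phi_\alpha$ is the identity on the open set $w(\mathbb C^+)$, and so on all of $\Omega$. Thus $w:\mathbb C^+\to\Omega$ is a conformal bijection.

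By Carathéodory's theorem, $w$ extends to a homeomorphism of the closures. It maps $(-\infty,0)$ increasingly onto itself. It therefore fixes $0$ and $\infty$, and maps $(0,\infty)$ homeomorphically onto $\gamma$.

The preimage of $\gamma(\rho)$ is $\Phi_\alpha(\gamma(\rho))$. This is clear for $\rho\in U$. For $\rho\notin U$, the integral $G_\alpha(\rho)$ converges absolutely, and we let $\theta\downarrow0$ in $\Phi_\alpha(\rho e^{i\theta})$ using dominated convergence.

Now $G(z)=1-w(z)/z$ extends continuously to $(0,\infty)$. Stieltjes inversion gives the continuous density $\operatorname{Im}w(x)/(\pi x)$ there, and (3.3) excludes an atom at zero.

For $\rho\in U$, the $\theta$-derivative of $\arg\Phi_\alpha$ at $\gamma(\rho)$ is $\sin\theta\,\partial_\theta\kappa>0$. So $\Phi_\alpha'(\gamma(\rho))\ne0$, and $w$ is analytic near $x(\rho)$. ∎

For dilations, the support and the behaviour at zero can be read off the diagram. Exponents at zero for general block variance profiles are studied in [KR].

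**Corollary 5.2.** *Let $\lambda$ have $r$ distinct positive parts, and let $m=\#\{i:a_i=0\}$.*

1. *The support of $F_{\alpha_\lambda}$ is a union of at most $r$ intervals. Its right endpoint is $d^{-1}\min_{w>a_1+1}\varphi_\lambda(w)$.*
2. *If $m=0$, the support does not contain $0$. If $m\ge1$, then $f_{\alpha_\lambda}(x)\sim c\,x^{-m/(m+1)}$ as $x\downarrow0$, for some $c>0$.*

*Proof.* Write $\alpha=\alpha_\lambda$. The right endpoint of each component of $\operatorname{supp}\alpha$ is a pole of $\Phi_\alpha$. The product (4.1) telescopes over each run of equal parts, so there are at most $r$ poles.

The function $J(\rho)=\int\rho(\rho-s)^{-2}d\alpha(s)$ is infinite on $\operatorname{supp}\alpha\setminus\{0\}$. It is monotone to the left and to the right of the support. On each gap it is convex in $\log\rho$, since
$$\frac{\rho}{(\rho-s)^{2}}=\frac1{4s\sinh^2\big(\frac12\log(\rho/s)\big)}.$$
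Hence $U=\{J>1\}$ has at most $r$ components. To the right of the support, $\Phi_\alpha'/\Phi_\alpha=(1-J)/\rho$, so $\Phi_\alpha$ is minimal there at $\sup U$. This proves (1).

If $m=0$, then $J(0+)=0$, so $U$ is bounded away from zero. If $m\ge1$, then $-\Phi_\alpha(w)\sim c'(-w)^{m+1}$ as $w\to0$, with $c'>0$. The function $w(z)$ is continuous on the closed upper half-plane and negative for $z<0$. Therefore $-w(z)\sim(-z/c')^{1/(m+1)}$ as $z\to0$, with the principal branch. Taking imaginary parts on the positive axis proves (2). ∎

We turn to the question of [BC] on free convolutions, and refer to [NS] for background. Let $\pi_c$ be the Marchenko–Pastur law with $R$-transform $c/(1-g)$. Let $\mathrm{Ber}(p)=(1-p)\delta_0+p\delta_1$. For $n\ge\ell$, put
$$F_n^\lambda:=\Big(1-\frac dn\Big)\delta_0+\frac dn\,D_{d/n}F_{\alpha_\lambda},$$
so that $F^\lambda=F^\lambda_\ell$. For the empty partition we put $d=0$ and $F_n^\emptyset=\delta_0$.

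**Theorem 5.3.** *Let $\lambda$ be any partition.*

1. *Let $\lambda^-$ be obtained by deleting the $c=\lambda_\ell$ columns of full height, and let $p=\ell(\lambda^-)/\ell$. Then*
$$F^\lambda=\pi_{c/\ell}\boxplus\big((1-p)\delta_0+p\,D_pF^{\lambda^-}\big).$$
*Iterating expresses $F^\lambda$ through $r$ Marchenko–Pastur laws, where $r$ is the number of distinct positive parts.*
2. *If $n\ge\max(\ell,\lambda_1)$, then $F_n^\lambda=\pi_1\boxtimes\sigma_n^\lambda$ for a probability measure $\sigma_n^\lambda$ on $[0,1]$, given by the recursion (5.3)–(5.4) below. In particular, for every self-conjugate $\lambda$, the law $F^\lambda$ is compound free Poisson, and hence freely infinitely divisible.*

*Proof.* (1) Let $g$ be the Cauchy transform of $F_n^\lambda$ at $z/n$, for large $z$. Then $g=(n+M(z))/z$. With $v=z-M(z)$, equation (4.1) gives
$$1-g=\prod_{i=1}^n\frac{v-b_i-1}{v-b_i},\qquad \frac zn=\frac{v-n}{n(1-g)} .$$
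These relations also hold for the empty partition. The first determines $v$ as a function of small $g$, and the second then gives the inverse of the Cauchy transform.

Let $\tilde\lambda$ be obtained from $\lambda$ by prepending $c$ columns of height $n$. This adds $c$ to each of $b_1,\dots,b_n$, and hence to $v(g)$. It therefore adds $(c/n)/(1-g)$ to the $R$-transform, so
$$F_n^{\tilde\lambda}=\pi_{c/n}\boxplus F_n^\lambda.\tag{5.2}$$
Apply this to $\lambda^-$ with $n=\ell$.

(2) We use two standard facts. First, $\pi_1\boxtimes\sigma$ is the compound free Poisson law with $R$-transform $\int x(1-xg)^{-1}d\sigma(x)$ [NS]. Second, $(\mu\boxtimes\nu)(\{0\})=\max(\mu(\{0\}),\nu(\{0\}))$ [Be]. We argue by induction on $|\lambda|+n$, starting from $\sigma_n^\emptyset=\delta_0$. Let $n_0=\max(\ell,\lambda_1)$.

Suppose $n=n_0$. Since $F_n^\lambda=F_n^{\lambda'}$ by Lemma 2.1(2), we may assume that $n=\ell$. Let $\nu$ be $\lambda$ without its first column. Then $d(\nu)\le\nu_1\le n-1$, so
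$$\sigma_n^\nu(\{0\})=F_n^\nu(\{0\})\ge1/n.$$
Thus
$$\sigma_n^\lambda:=\sigma_n^\nu+\tfrac1n(\delta_1-\delta_0)\tag{5.3}$$
is a probability measure on $[0,1]$. By (5.2) and the first fact, $\pi_1\boxtimes\sigma_n^\lambda$ has the same $R$-transform as $F_n^\lambda$.

Suppose $n>n_0$, and put $p=n_0/n$ and $\sigma=\sigma_{n_0}^\lambda$. Then $F_n^\lambda=(1-p)\delta_0+pD_p(\pi_1\boxtimes\sigma)$. The $S$-transform of $(1-p)\delta_0+p\mu$ is $\frac{1+y}{p+y}S_\mu(y/p)$. The dilation $D_p$ divides the $S$-transform by $p$, and $S_{\pi_1}(y)=1/(1+y)$. Hence
$$S_{F_n^\lambda}(y)=\frac{1+y}{(p+y)^2}\,S_\sigma(y/p)=\frac1{1+y}\cdot\frac{1+y}{p+y}\cdot\frac{1+y}{p+y}S_\sigma(y/p).$$
So $F_n^\lambda=\pi_1\boxtimes\sigma_n^\lambda$ with
$$\sigma_n^\lambda:=\mathrm{Ber}(p)\boxtimes\big((1-p)\delta_0+p\sigma\big),\tag{5.4}$$
which is supported in $[0,1]$. ∎

**Remark 5.4.** Let $\lambda$ be self-conjugate with two blocks, of heights $p_1\ell$ and $p_2\ell$. Then $\lambda^-$ is a rectangle, and the recursion gives $\sigma_\ell^{\lambda^-}=\mathrm{Ber}(p_1)\boxtimes\mathrm{Ber}(p_2)$. Since $\pi_1\boxtimes\mathrm{Ber}(p_1)=\pi_{p_1}$, we recover the formula
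$$F^\lambda=\pi_{p_1}\boxplus\big(\pi_{p_1}\boxtimes\mathrm{Ber}(p_2)\big)$$
of [BC]. For general shapes, our formulae use mixtures with $\delta_0$ as well as free convolutions.

## References

[AMW] M. Adler, P. van Moerbeke, D. Wang, Random matrix minor processes related to percolation theory, *Random Matrices Theory Appl.* 2 (2013).

[Be] S. T. Belinschi, The atoms of the free multiplicative convolution of two probability distributions, *Integral Equations Operator Theory* 46 (2003).

[Bi] P. Biane, On the free convolution with a semi-circular distribution, *Indiana Univ. Math. J.* 46 (1997).

[BC] E. Bisi, F. D. Cunden, λ-shaped random matrices, λ-plane trees, and λ-Dyck paths, arXiv:2403.07418.

[Ch] D. Cheliotis, Triangular random matrices and biorthogonal ensembles, arXiv:1404.4730.

[CV] K. P. Costello, V. Vu, Concentration of random determinants and permanent estimators, arXiv:0905.1909.

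[CLM] F. D. Cunden, M. Ligabò, T. Monni, Random matrices associated to Young diagrams, arXiv:2301.13555.

[DH] K. Dykema, U. Haagerup, DT-operators and decomposability of Voiculescu's circular operator, *Amer. J. Math.* 126 (2004).

[FS] V. Féray, P. Śniady, Asymptotics of characters of symmetric groups related to Stanley character formula, *Ann. of Math.* 173 (2011).

[FSc] D. Foata, M.-P. Schützenberger, On the rook polynomials of Ferrers relations, in *Combinatorial Theory and its Applications II*, North-Holland, 1970.

[FW] P. J. Forrester, D. Wang, Muttalib–Borodin ensembles in random matrix theory: realisations and correlation functions, arXiv:1502.07147.

[FRZ] S. Friedland, B. Rider, O. Zeitouni, Concentration of permanent estimators for certain large matrices, *Ann. Appl. Probab.* 14 (2004).

[GG] C. D. Godsil, I. Gutman, On the matching polynomial of a graph, in *Algebraic Methods in Graph Theory*, North-Holland, 1981.

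[GJW] J. R. Goldman, J. T. Joichi, D. E. White, Rook theory I: Rook equivalence of Ferrers boards, *Proc. Amer. Math. Soc.* 52 (1975).

[GPW] N. S. S. Gu, H. Prodinger, S. Wagner, Bijections for a class of labeled plane trees, *European J. Combin.* 31 (2010).

[HLN] W. Hachem, P. Loubaton, J. Najim, Deterministic equivalents for certain functionals of large random matrices, *Ann. Appl. Probab.* 17 (2007).

[KR] T. Krüger, D. Renfrew, Singularity degree of structured random matrices, arXiv:2108.08811.

[MMP] A. Martínez-Finkelshtein, R. Morales, D. Perales, Zeros of generalized hypergeometric polynomials via finite free convolution. Applications to multiple orthogonality, arXiv:2404.11479.

[NG] H. Nakashima, P. Graczyk, Wigner and Wishart ensembles for graphical models, arXiv:2008.10446.

[NS] A. Nica, R. Speicher, *Lectures on the Combinatorics of Free Probability*, Cambridge University Press, 2006.

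[Ra] A. Rattan, Stanley's character polynomials and coloured factorisations in the symmetric group, *J. Combin. Theory Ser. A* 115 (2008).

[Sh] D. Shlyakhtenko, Random Gaussian band matrices and freeness with amalgamation, *Int. Math. Res. Not.* (1996).

[Zho] P. Zhong, On the free convolution with a free multiplicative analogue of the normal distribution, *J. Theoret. Probab.* 28 (2015).

[Zhu] Y. Zhu, A graphon approach to limiting spectral distributions of Wigner-type matrices, *Random Structures Algorithms* 56 (2020).
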